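\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\def\lra{\longrightarrow}
\def\Si{\Sigma}
\def\om{\omega}
\def\la{\lambda}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\II{\mathbb{I}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\ev{\mathrm{ev}}
\def\ob{\mathrm{ob}}
\def\rk{\mathrm{rk}\,}
\def\RT{\mathrm{RT}}
\def\wt#1{\widetilde{#1}}

\begin{document}

\title{Enumerative Invariants with a Fixed Complex Structure\\ in Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and Results}

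Let $\Si$ be a general nonsingular complex projective curve of genus $g\ge2$, and let $n$ and $d$ be positive integers. Let $\mu=(\mu_1,\ldots,\mu_N)$ be a tuple of general proper linear subspaces of $\PP^n$, of codimensions $c_1,\ldots,c_N$. Choose a subset $F$ of $\{1,\ldots,N\}$, possibly empty, and a general point $\bar y_l\in\Si$ for each $l\in F$. If
\begin{equation}\label{codim}
\sum_{l=1}^Nc_l=(n+1)d-n(g-1)+N-|F|,
\end{equation}
then the set
$$\cH_{\Si,d}(\mu)=\big\{(y_1,\ldots,y_N;u):\ u\colon\Si\lra\PP^n\hbox{ nondegenerate of degree }d,\
u(y_l)\in\mu_l\ \forall l,\ y_l=\bar y_l\ \forall l\in F\big\}$$
is finite. A map is {\it nondegenerate} if its image lies in no hyperplane. The main case is $F=\emptyset$. The cardinality $|\cH_{\Si,d}(\mu)|$ is then $|\mathrm{Aut}\,\Si|$ times the number of nondegenerate degree-$d$ curves that meet the constraints and have normalization~$\Si$.

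The same data determine the symplectic invariant $\RT_{g,d}(\mu)$ of \cite{RT}. It can be computed recursively, but it usually differs from $|\cH_{\Si,d}(\mu)|$. The main theorem of Zinger's paper \cite{Z1}, Theorem~3.29, locates the discrepancy. Near a semiregular stratum of bubble maps, it identifies the solutions of the perturbed Cauchy--Riemann equation with the zeros of a section of an obstruction bundle. These zeros must then be counted one stratum at a time. This has been done for genus two in $\PP^2$ and $\PP^3$ in \cite{Z2} and for genus three in $\PP^2$ in \cite{Z3}. The genus-one numbers are due to Pandharipande \cite{P} and Ionel \cite{I}, and are treated tropically in \cite{KeM,CK}. We know of no other case with $g\ge2$ and $F=\emptyset$ in which the count has been determined for all~$d$. It is anticipated in \cite{Z2} that the method should reach genus seven in $\PP^2$, genus three in $\PP^3$, and genus two in $\PP^4$. At the other extreme, when all the marked points are fixed, the numbers are studied in every genus by Lian \cite{L}.

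In this paper, we determine $|\cH_{\Si,d}(\mu)|$ for $\PP^2$ and $\PP^3$ in {\it every genus}, and for {\it every} $\PP^n$ in genus at most eight. This evaluates the total of all the obstruction-bundle contributions. There is no restriction on the degree and no regularity assumption on the strata of bubble maps. The answer is a finite sum over trees. Put
$$\kappa=ng+\binom{n+1}{2}+|F|,\qquad \II=\{(i,j):0\le i\le j\le n\}.$$

\begin{dfn}\label{tree_dfn}
A \underline{tree} $\cT$ is a rooted tree with legs labeled by $z_{j,a}$, for $0\le j\le n$ and $1\le a\le d$, and by $y_1,\ldots,y_N$, such that the root has valence $\kappa$, all other vertices are trivalent, and every edge between two vertices has a positive real length.\\
Removing the root leaves $\kappa$ branches, some of which may be single legs. Let $m_{rj}$ be the number of legs $z_{j,a}$ in the $r$th branch, let $v_r$ be the column vector $(m_{rj}-m_{r0})_{1\le j\le n}$, and let $r(l)$ be the branch containing $y_l$. The \underline{weight} $w(\cT)$ is the coefficient of $\eta_1\cdots\eta_\kappa$ in
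\begin{equation}\label{weight}
\det\Big(\sum_{r}\eta_rv_rv_r^t\Big)^{g}\cdot
\prod_{0\le i<j\le n}\Big(\sum_r(m_{ri}-m_{rj})\eta_r\Big)\cdot\prod_{l\in F}\eta_{r(l)}.
\end{equation}
\end{dfn}

Let $\langle z,y\rangle$ be the length of the common part of the paths from the root to two legs $z$ and $y$. Fix integers $p_{l,ij}$, for $1\le l\le N$ and $(i,j)\in\II$, which are generic, i.e.~lie outside of a certain finite union of hyperplanes. A {\it solution} is a tree $\cT$ together with a vector $\tau\in\mathbb{R}^{\II}/\mathbb{R}(1,\ldots,1)$ such that, for every $l$, the minimum of the numbers
\begin{equation}\label{min}
\tau_{ij}+\sum_{a=1}^d\langle z_{j,a},y_l\rangle+p_{l,ij},\qquad (i,j)\in\II,
\end{equation}
is attained at least $c_l+1$ times. By (\ref{codim}), the edge lengths and $\tau$ make up $\sum c_l$ unknowns. By genericity, each minimum is thus attained exactly $c_l+1$ times, and the resulting $\sum c_l$ linear equations determine the unknowns. Denote by $\mathrm{mult}(\cT,\tau)$ the absolute value of the determinant of this integer linear system.

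\begin{thm}\label{main_thm}
Suppose $n\le3$ or $g\le 8$. For all $d$, $F$, and $\mu$ satisfying (\ref{codim}),
\begin{equation}\label{main_eq}
\big|\cH_{\Si,d}(\mu)\big|=\frac{1}{(d!)^{n+1}}\sum_{\mathrm{solutions}\ (\cT,\tau)}w(\cT)\,\mathrm{mult}(\cT,\tau).
\end{equation}
\end{thm}

Theorem~\ref{int_thm} gives the same number as a single intersection number on a blowup of a projective bundle over a power of $\Si$. The restriction on $(g,n)$ enters only through the following Brill--Noether theorem, in which the points of vanishing are allowed to move.

\begin{thm}\label{BN_thm}
Suppose $n\le 3$ or $g\le8$. For $1\le h\le k$, let $a_{h0}\ge a_{h1}\ge\ldots\ge a_{hn}\ge0$ be integers. Consider the tuples $(x_1,\ldots,x_k,L,s_0,\ldots,s_n)$ in which the points $x_h\in\Si$ are distinct, $L\in\mathrm{Pic}^d(\Si)$, the sections $s_j\in H^0(L)$ are linearly independent, and $\mathrm{ord}_{x_h}s_j\ge a_{hj}$. If $\Si$ is general, every component of the variety of such tuples has dimension at most
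\begin{equation}\label{exp_dim}
k+g+\sum_{j=0}^n\Big(d+1-g-\sum_{h=1}^ka_{hj}\Big).
\end{equation}
\end{thm}

The closest earlier result is that of Farkas \cite{F}, which concerns a linear series with a single subseries. The case $n\le2$ is also close to results in \cite{AC,CL}. The main work is in the case $n=3$.

{\it Remarks:} (1) In \cite{Z1,Z2,Z3}, the maps are required to be simple instead of nondegenerate. If $F=\emptyset$ and either $n=2$ or $d\ge g+n$, the two sets agree. Indeed, a nondegenerate multiple cover factors through $\PP^1$, so it cannot be an isolated solution. No simple map from $\Si$ has a line as its image. The maps spanning some $\PP^r$ with $1\le r<n$ form a family whose dimension exceeds that of the nondegenerate ones by $(n-r)(g+r-d)$, which is negative if $d\ge g+n$.

(2) Every element of $\cH_{\Si,d}(\mu)$ is regular, by the Gieseker--Petri theorem, and meets the constraints transversally. It therefore accounts for one positively oriented solution of the perturbed equation; compare \cite[Proposition~3.30]{Z1}. The signed number of all the other solutions is $\RT_{g,d}(\mu)$ minus the right-hand side of (\ref{main_eq}). Unlike \cite[Theorem~3.29]{Z1}, our result does not split this total among the strata, and it is limited to projective spaces.

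(3) One would like (\ref{main_eq}) for all $g$ and $n$. We prove it for every pair $(g,n)$ for which the conclusion of Theorem~\ref{BN_thm} holds, but we have not been able to prove or disprove that conclusion when $n\ge4$ and $g\ge9$. Lemma~\ref{Sard_lmm} reduces it to a concrete statement about holomorphic one-forms.

\subsection{Summary}

The difference between the two invariants comes from limits in which the restriction of the map to $\Si$ is degenerate. In Section~\ref{maps_sec}, we compactify the space of maps so that every limit remembers an $(n+1)$-dimensional linear series on $\Si$. The use of complete collineations for this purpose is taken from \cite{L}. Moving marked points can collide and produce bubbles anywhere on $\Si$, and Theorem~\ref{BN_thm} is what shows that the boundary still contributes nothing. The enumerative invariant is then an Euler number.

In Section~\ref{comp_sec}, we compute this number. A Vandermonde factor lets us replace the linear series by $n+1$ separate divisors, in the spirit of the abelianization formulas of \cite{ES,Ma}. All the remaining blowups are along monomial ideals. A toric degeneration of the constraints, of the kind used in \cite{Mi,NS}, then gives the sum over trees.

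Section~\ref{tech_sec} contains the proof of Theorem~\ref{BN_thm} and is independent of Sections~\ref{maps_sec} and~\ref{comp_sec}. It begins with the infinitesimal method of Arbarello and Cornalba \cite{AC}. For $n=3$, we show that an obstruction would force $\Si$ to move on a surface in a family that is too large for a general curve. This last step follows the pattern of B.~Segre's classical arguments on general curves in linear systems.

\subsection{Fundamental Notation}

We write $J=\mathrm{Pic}^d(\Si)$, and $\eta\in H^2(\Si)$ for the class of a point. Projective bundles parametrize lines. Cohomology and Chow groups have rational coefficients. If $\xi=(\xi_0,\ldots,\xi_n)$, put
$$\Delta(\xi)=\prod_{i<j}(\xi_i-\xi_j).$$
We use three properties of a general curve; see \cite{G} and \cite[Chapter~XXI]{ACG}.

(G1) The product map $H^0(L)\otimes H^0(K_\Si\otimes L^{-1})\lra H^0(K_\Si)$ is injective for every line bundle $L$. Hence each scheme $G^n_d(\Si)$ of linear series is empty or smooth of dimension $g-(n+1)(g-d+n)$.

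(G2) There is no map of degree at least two from $\Si$ to a curve of positive genus.

(G3) If $h^0(A)\ge2$, then $K_\Si-2A$ is not effective.

The last property follows from the first. If $a,b$ are independent sections of $A$ and $e\neq0$ is a section of $K_\Si-2A$, then $a\otimes be-b\otimes ae$ lies in the kernel of the product map.

\section{Spaces of Maps}\label{maps_sec}

Throughout Sections~\ref{maps_sec} and~\ref{comp_sec}, $g$ and $n$ are arbitrary, and we assume the conclusion of Theorem~\ref{BN_thm}.

\subsection{The Basic Setup}

Fix a point $o\in\Si$, a Poincar\'e bundle on $J\times\Si$ which is trivial along $J\times o$, and a sufficiently large multiple $A$ of $o$. For $(L,y)\in J\times\Si^N$, put $Y=y_1+\ldots+y_N$ and
$$W=H^0\big(L(A)\big)\oplus H^0\big(L/L(-Y)\big),\qquad W'=H^0\big(L(A)/L(-Y)\big).$$
These spaces form vector bundles over $J\times\Si^N$, with $\rk W-\rk W'=d+1-g$. Let $\delta\colon W\lra W'$ be the difference of the two natural maps. Its kernel is $H^0(L)$, and this remains true after any base change.

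The second component of an element $s\in W$ is a section of $L$ over $Y$. It has a value $s(y_l)\in L|_{y_l}$ for each $l$. At each point $x$ of $Y$ it also has an order of vanishing $\mathrm{ord}_xs$, which we take to be at most the multiplicity of $x$ in $Y$.

\subsection{Strata and Blowups}\label{strata_sub}

Let $\cW$ be the fiber product of $n+1$ copies of the total space of $W$, taken either over $J\times\Si^N$ or over $\Si^N$. In the second case, the components $s_0,\ldots,s_n$ belong to independent line bundles $L_0,\ldots,L_n$. For each $j$, fix a nonempty finite set $\mathsf{M}_j$ of monomials in the coordinates $t_1,\ldots,t_q$ of $\C^q$. On $\C^q\times\cW$, define the ideals
$$\cI_l=\big(\mathsf{m}\,s_j(y_l):\ 0\le j\le n,\ \mathsf{m}\in\mathsf{M}_j\big),\qquad 1\le l\le N.$$
By {\it the blowup} of this space, or of a subvariety, we mean its blowup along $\cI_1\cdots\cI_N$.

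A {\it stratum} of $\C^q\times\cW$ is specified by the following data: the partition of $y_1,\ldots,y_N$ into groups of equal points, say with distinct values $x_1,\ldots,x_k$; the orders $a_{hj}=\mathrm{ord}_{x_h}s_j$; and the set of vanishing coordinates of $\C^q$, say of size $q_0$. The stratum has codimension
\begin{equation}\label{str_codim}
N-k+q_0+\sum_{h,j}a_{hj}.
\end{equation}

\begin{lmm}\label{strata_lmm}
Let $\cS$ be a stratum other than the open one. If $\cS'\subset\cS$ is a constructible subset of codimension at least $e$ in $\cS$, then the preimage of $\cS'$ in the blowup has codimension greater than~$e$.
\end{lmm}

{\it Proof:} The blowup is irreducible, so the preimage of $\cS$ has positive codimension. It thus suffices to show that the fibers over all points of $\cS$ have the same dimension.

Take a point of $\cS$. Near $x_h$, choose a coordinate $z$ centered at $x_h$ and trivialize the line bundles. If $\nu_h$ of the points $y_l$ lie at $x_h$, the second component of $s_j$ is represented there by a unique polynomial of degree less than $\nu_h$, modulo $\prod(z-y_l)$. The coefficients of these polynomials, the points $y_l$, and $t_1,\ldots,t_q$ are part of a system of local coordinates. Multiplying one of the polynomials by a fixed polynomial that is nonzero at $z=0$, and reducing modulo $\prod(z-y_l)$, is a change of coordinates which preserves every $\cI_l$. We can therefore assume that at the chosen point the polynomials are $z^{a_{hj}}$ modulo $z^{\nu_h}$. We can also rescale the nonzero coordinates of $\C^q$ to~$1$. The analytic germ of the space with its ideals then depends only on $\cS$, and so does the fiber of the blowup.

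\subsection{Complete Collineations}

Let $\mathrm{Gr}\lra J\times\Si^N$ be the Grassmann bundle of $(n+1)$-planes in $W$, with tautological bundle $S$. The map $\delta$ induces a section $\sigma$ of $S^*\otimes W'$. Its zero scheme is $G^n_d(\Si)\times\Si^N$, so $\sigma$ is transversal to zero by (G1).

Let $\mathrm{Coll}\lra\mathrm{Gr}$ be the bundle of complete collineations from $\C^{n+1}$ to $S$. Its fiber is the wonderful compactification of $PGL_{n+1}$. The interior of $\mathrm{Coll}$ consists of the bases $\phi=(\phi_0,\ldots,\phi_n)$ of $S$, up to a common scalar. Let $\mathrm{Fr}\subset W^{n+1}$ be the open set of linearly independent tuples. By the local structure theorem \cite[Section~6.1]{BK}, the formula
\begin{equation}\label{chart}
(\gamma,t,s)\lra\gamma\cdot\big(s_0,\ t_1s_1,\ t_1t_2s_2,\ \ldots,\ t_1\cdots t_ns_n\big)
\end{equation}
extends to a smooth surjection $GL_{n+1}\times\C^n\times\mathrm{Fr}\lra\mathrm{Coll}$, and the preimage of the boundary is $\{t_1\cdots t_n=0\}$.

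Let $Z^0$ be the open subset of the interior on which all the maps
$$\ev_l(\phi)=\big[\phi_0(y_l):\ldots:\phi_n(y_l)\big]\in\PP^n$$
are defined. Let $Z\subset\mathrm{Coll}\times(\PP^n)^N$ be the closure of their graph. This is an irreducible projective variety on which $GL_{n+1}$ acts. Denote by $H_l$ the pullback of the hyperplane class by $\ev_l$, and put
$$\beta=\prod_{l=1}^NH_l^{c_l}\prod_{l\in F}\eta(y_l).$$

\begin{prp}\label{boundary_prp}
The set $\sigma^{-1}(0)-Z^0$ has codimension greater than $(n+1)\,\rk W'$ in $Z$.
\end{prp}

{\it Proof:} Let $Z^+$ be the blowup of $\C^n\times\mathrm{Fr}$, as in Subsection~\ref{strata_sub}, with $\mathsf{M}_j=\{t_1\cdots t_j\}$. Taking closures commutes with smooth base change, so the pullback of $Z$ by (\ref{chart}) is $GL_{n+1}\times Z^+$. It is thus enough to prove the same bound in $Z^+$. There the boundary consists of the points at which $t_1\cdots t_n=0$, or at which all the $s_j$ vanish at some $y_l$.

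The group of lower-triangular unipotent matrices $(u_{ji})$ acts on $\mathrm{Fr}$ by $s_j\mapsto s_j+\sum_{i<j}u_{ji}s_i$. On the tuple in (\ref{chart}), it acts by the unipotent matrix with entries $u_{ji}t_{i+1}\cdots t_j$. These entries are regular in $t$, so the action lifts to $Z^+$. It preserves the boundary and $\sigma^{-1}(0)$. Since the group is connected, it preserves each irreducible component $\mathcal{K}$ of their intersection. A general element of the group replaces $\mathrm{ord}_xs_j$ by $\min_{i\le j}\mathrm{ord}_xs_i$. A general point of $\mathcal{K}$ therefore lies over a non-open stratum $\cS$ with
$$a_{h0}\ge a_{h1}\ge\ldots\ge a_{hn}\qquad\forall h.$$

Let $\cS'\subset\cS$ be the set of points with $s\in\mathrm{Fr}$ and $\sigma=0$. At such a point, the $s_j$ are independent sections of $L$. By Theorem~\ref{BN_thm}, $\dim\cS'$ is at most $n-q_0$ plus the number (\ref{exp_dim}). By (\ref{str_codim}),
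$$\dim\cS=n-q_0+k+g+\sum_{j=0}^n\Big(\rk W-\sum_ha_{hj}\Big).$$
Thus $\cS'$ has codimension at least $(n+1)\,\rk W'$ in $\cS$, and the claim follows from Lemma~\ref{strata_lmm}.

\begin{crl}\label{euler_crl}
The set $\cH_{\Si,d}(\mu)$ is finite and transversally cut out, and
$$\big|\cH_{\Si,d}(\mu)\big|=\int_Ze(S^*\otimes W')\,\beta.$$
\end{crl}

{\it Proof:} The set $\sigma^{-1}(0)\cap Z^0$ is smooth of dimension $(n+1)d-n(g-1)+N$. By Proposition~\ref{boundary_prp}, its closure represents the Euler class. The linear series with a base point form a subset of codimension at least $n$ in it, by (G1) in degree $d-1$. The complement of this subset is the space of all tuples $(y;u)$ with $u$ nondegenerate of degree $d$. By Kleiman's transversality theorem and generic smoothness, the conditions imposed by general $\mu_l$ and $\bar y_l$ are satisfied only in this open set, and they are transversal there.

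\section{The Intersection Number and Its Evaluation}\label{comp_sec}

\subsection{Reduction to the Maximal Torus}

Let $T\subset GL_{n+1}$ be the diagonal torus. Let $Z'$ be the closure of $Z^0$ in the $(n+1)$-fold fiber product of $\PP(S)$ over $Z$, where $Z^0$ is embedded by $\phi\mapsto([\phi_0],\ldots,[\phi_n])$. The projection $\pi\colon Z'\lra Z$ is birational and equivariant for the normalizer of $T$. Denote by $\cO_j(1)$ the pullback of $\cO_{\PP(W)}(1)$ from the $j$th factor, with $T$ acting trivially on $\PP(W)$, and put $\xi_j=c_1(\cO_j(1))$.

We approximate the universal $T$-bundle by products of spaces $\C^{m_j}-\{0\}$, with coordinates $b_j$, in such a way that $(\phi_j,b_j)$ is identified with $(t_j\phi_j,t_j^{-1}b_j)$. Let $\la_j$ be the hyperplane class of $\PP^{m_j-1}$. On $Z^0$, the line spanned by $(b_j\otimes\phi_j)_j$ is isomorphic to each of the lines spanned by $b_j\otimes\phi_j$. Thus,
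\begin{equation}\label{interior}
\xi_i-\xi_j=\la_j-\la_i\qquad\hbox{on }Z^0.
\end{equation}

\begin{lmm}\label{abel_lmm}
The following identities hold $T$-equivariantly:\\
(1) $\Delta(\xi)\,e(S^*\otimes W')=\Delta(\xi)\prod_je\big(\cO_j(1)\otimes W'\big)$ on $Z'$;\\
(2) $\pi_*\big(\Delta(\xi)\cap[Z']\big)=\prod_{i<j}(\la_j-\la_i)\cap[Z]$.
\end{lmm}

{\it Proof:} (1) Each $\xi_j$ is a root of $\chi(x)=\sum_ic_i(S)x^{n+1-i}$. The polynomial $\chi(x)-\prod_j(x-\xi_j)$ has degree at most $n$ and vanishes at $\xi_0,\ldots,\xi_n$. By Cramer's rule, its coefficients are annihilated by $\Delta(\xi)$. After multiplying by $\Delta(\xi)$, we can therefore treat the $\xi_j$ as the Chern roots of $S^*$.

(2) The left-hand side is anti-invariant under the Weyl group $\mathfrak{S}=\mathfrak{S}_{n+1}$. By \cite[Theorem~6.7]{B},
$$A^T_*(Z)=\mathbb{Q}[\la]\otimes_{\mathbb{Q}[\la]^{\mathfrak{S}}}A^{GL_{n+1}}_*(Z).$$
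The sign representation occurs in $\mathbb{Q}[\la]$ as the free $\mathbb{Q}[\la]^{\mathfrak{S}}$-module generated by $\Delta(\la)$. Hence every anti-invariant class is $\Delta(\la)$ times a $GL_{n+1}$-equivariant class. For dimension reasons, the two sides of (2) are thus proportional. By (\ref{interior}), they agree on a general fiber of $Z^0\lra\mathrm{Gr}$. This fiber is a copy of $PGL_{n+1}$, and on it $\Delta(\la)$ is a nonzero multiple of the point class of the flag manifold. The constant of proportionality is therefore~$1$.

The class $\beta$ has a natural equivariant lift. By Corollary~\ref{euler_crl}, Lemma~\ref{abel_lmm}, and the projection formula,
\begin{equation}\label{equiv}
\big|\cH_{\Si,d}(\mu)\big|\cdot\prod_{i<j}(\la_j-\la_i)=\int_{Z'}^T\Delta(\xi)\prod_je\big(\cO_j(1)\otimes W'\big)\,\beta.
\end{equation}
We now take $m_j=j+1$, write $b_j=(b_{0j},\ldots,b_{jj})$, and integrate (\ref{equiv}) over $\prod_j\PP^j$. The coefficient of $\prod_j\la_j^j$ in $\prod_{i<j}(\la_j-\la_i)$ is $1$. The bundle over $\prod_j\PP^j$ with fiber $Z'$ is birational to
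$$X_W=\PP\Big(\bigoplus_{j=0}^n\cO_j(-1)^{\oplus(j+1)}\Big)\lra\PP(W)\times_{J\times\Si^N}\ldots\times_{J\times\Si^N}\PP(W),$$
via $(\phi,b)\mapsto[b_{ij}\phi_j]$. The class $H_l$ becomes the pullback of the hyperplane class under the rational map $[b_{ij}s_j(y_l)]_{(i,j)\in\II}$. These maps are resolved by the blowup $\wt X_W$ of the ideals
\begin{equation}\label{ideals}
\cI_l=\big(b_{ij}s_j(y_l):(i,j)\in\II\big).
\end{equation}
All the classes in the integrand are pulled back from this blowup, so we obtain
\begin{equation}\label{XW}
\big|\cH_{\Si,d}(\mu)\big|=\int_{\wt X_W}\Delta(\xi)\prod_je\big(\cO_j(1)\otimes W'\big)\,\beta.
\end{equation}

\subsection{Powers of the Curve}

Put $\ell=(n+1)d+N$, and denote the coordinates on $\Si^\ell$ by $z_{j,a}$ and $y_l$. Let $\vartheta$ be the pullback of the class of the small diagonal under the map
$$\Si^\ell\lra J^{n+1},\qquad (z,y)\lra(L_0,\ldots,L_n),\quad L_j=\cO\big(z_{j,1}+\ldots+z_{j,d}\big).$$
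Let $\cO_j(1)$ now be the line bundle of the divisor $\sum_a\{z_{j,a}=o\}$, so that $\xi_j=\sum_a\eta(z_{j,a})$. Put
$$X=\PP\Big(\bigoplus_{j=0}^n\cO_j(-1)^{\oplus(j+1)}\Big)\lra\Si^\ell,$$
with homogeneous fiber coordinates $b_{ij}$. Let $s_j(y_l)$ be an equation of the divisor $\sum_a\{z_{j,a}=y_l\}$. Then $b_{ij}s_j(y_l)$ is a section of $\cO_X(1)\otimes L_j|_{y_l}$. Let $\wt X$ be the blowup of $X$ along the ideals (\ref{ideals}), let $E_l$ be the Cartier divisor cut out on $\wt X$ by $\cI_l$, and put
\begin{equation}\label{Hl}
H_l=c_1\big(\cO_X(1)\otimes L_0|_{y_l}\big)-E_l.
\end{equation}

\begin{thm}\label{int_thm}
If the conclusion of Theorem~\ref{BN_thm} holds for $(g,n)$, in particular if $n\le3$ or $g\le8$, then
$$\big|\cH_{\Si,d}(\mu)\big|=\frac{1}{(d!)^{n+1}}\int_{\wt X}\vartheta\,\Delta(\xi)\prod_{l\in F}\eta(y_l)\prod_{l=1}^NH_l^{c_l}.$$
\end{thm}

{\it Proof:} Define $X_{\rm all}$ in the same way as $X_W$, but with the fiber product taken over $\Si^N$, so that the line bundles $L_j$ vary independently. It is a free torus quotient of an open subset of $\C^{\II}\times\cW$, and Lemma~\ref{strata_lmm} applies to its blowup $\wt X_{\rm all}$. Formula (\ref{Hl}) defines classes $H_l$ on this blowup. We consider two smooth subvarieties of $X_{\rm all}$.

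The first is $X_W$, the preimage of the small diagonal in $J^{n+1}$. The second is the common zero scheme $X_{\rm sym}$ of the maps $\cO_j(-1)\lra W'$ induced by $\delta$. It is the restriction of the projective bundle to $(\mathrm{Sym}^d\Si)^{n+1}\times\Si^N$, and its codimension is $(n+1)\,\rk W'$.

Each of these subvarieties meets every stratum properly. For $X_W$, this holds because all the fibers of a stratum over $J^{n+1}$ have the same dimension. For $X_{\rm sym}$, it holds by (\ref{str_codim}), because the degree-$d$ divisors containing $\sum_ha_{hj}x_h$ have codimension $\sum_ha_{hj}$ in $\mathrm{Sym}^d\Si$, if there are any. By Lemma~\ref{strata_lmm}, the part of either preimage in $\wt X_{\rm all}$ which lies over the non-open strata has less than the expected dimension. Thus,
$$[\wt X_W]=\vartheta\cap[\wt X_{\rm all}],\qquad
[\wt X_{\rm sym}]=\prod_je\big(\cO_j(1)\otimes W'\big)\cap[\wt X_{\rm all}].$$
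It follows that (\ref{XW}) equals the integral of $\vartheta\Delta(\xi)\beta$ over $\wt X_{\rm sym}$. On $\mathrm{Sym}^d\Si$, evaluation at $o$ is a section of $\cO(1)$ which vanishes on the divisors containing $o$. Hence $X$ is the pullback of $X_{\rm sym}$ to $\Si^\ell$, and $\wt X\lra\wt X_{\rm sym}$ has degree $(d!)^{n+1}$.

\subsection{The Sum over Trees}

In this subsection, we deduce (\ref{main_eq}) from Theorem~\ref{int_thm}. Put
$$\gamma=\vartheta\,\Delta(\xi)\prod_{l\in F}\eta(y_l)\in H^{2\kappa}(\Si^\ell).$$
The branches of a rooted tree with root of valence $v$ partition the $\ell$ legs, and so determine a diagonal $\Si^v\subset\Si^\ell$.

\begin{lmm}\label{weight_lmm}
If $\cT$ is a tree as in Definition~\ref{tree_dfn}, the integral of $\gamma$ over the corresponding diagonal $\Si^\kappa$ is $w(\cT)$.
\end{lmm}

{\it Proof:} Let $x_r$ be the coordinates on $\Si^\kappa$ and put $\eta_r=\eta(x_r)$. Then $\xi_j=\sum_rm_{rj}\eta_r$, which accounts for the second factor in (\ref{weight}). The third factor is clear. The class $\vartheta$ is the pullback of the point class of $\mathrm{Pic}^0(\Si)^n$ by the map $x\mapsto(\sum_rv_{rj}x_r)_{1\le j\le n}$. Choose a symplectic basis $\{\alpha_e,\alpha'_e\}$ of $H^1(\Si)$. Then
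$$\vartheta=\prod_{e=1}^g\prod_{j=1}^n\Big(\sum_rv_{rj}\alpha_e(x_r)\Big)\Big(\sum_rv_{rj}\alpha'_e(x_r)\Big).$$
In a term of top degree, $\alpha_e(x_r)$ must be paired with $\alpha'_e(x_r)$. The $e$th factor can thus be replaced by
$$\sum_{|I|=n}\det\big((v_r)_{r\in I}\big)^2\prod_{r\in I}\eta_r=\det\Big(\sum_r\eta_rv_rv_r^t\Big),$$
where the equality is the Cauchy--Binet formula. This proves the lemma.

{\it Proof of Theorem~\ref{main_thm}:} (1) Let $X'$ be the pullback of $X$ to the Fulton--MacPherson compactification $\Si[\ell]$ of \cite{FM}. The boundary of $\Si[\ell]$ and the hyperplanes $b_{ij}=0$ form a simple normal crossings divisor in $X'$. The points of its cone complex are pairs $(\cT,\tau)$, where $\cT$ is a rooted metric tree with $\ell$ labeled legs and non-root vertices of valence at least three, and $\tau$ lies in the fan of $\PP^{|\II|-1}$. The stratum of a tree with root of valence $v$ maps to the diagonal $\Si^v$. Such a tree has at most $\ell-v$ edges. If equality holds, its non-root vertices are trivalent and the map from its stratum in $\Si[\ell]$ to $\Si^v$ is birational. The section $b_{ij}s_j(y_l)$ vanishes only on the boundary, and its order is the function $\tau_{ij}+\sum_a\langle z_{j,a},y_l\rangle$.

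Adding a constant to all the $p_{l,ij}$, and multiplying them by a positive integer, changes neither side of (\ref{main_eq}). We can thus assume that they are nonnegative and that all solutions are integral points. Let $\mathcal{X}$ be the normalized blowup of $X'\times\C$ along the product of the ideals
$$\big(\epsilon^{p_{l,ij}}b_{ij}s_j(y_l):(i,j)\in\II\big),\qquad 1\le l\le N,$$
where $\epsilon$ is the coordinate on $\C$. Define $H_l$ on $\mathcal{X}$ by (\ref{Hl}), using these ideals. The fibers of $\mathcal{X}$ over $\epsilon\neq0$ map birationally to $\wt X$. The integral in Theorem~\ref{int_thm} is therefore the integral of $\gamma\prod H_l^{c_l}$ over the fiber $\epsilon=0$.

By the theory of toroidal embeddings \cite{KKMS}, the components $X_x$ of this fiber correspond to the vertices $x$ of the subdivision of the cone complex into regions on which the minima of (\ref{min}) are affine. If $x$ is integral, $X_x$ has multiplicity one. A dense open subset of $X_x$ is then a torus bundle over the open stratum of the cone containing $x$ in its interior, and the cocharacter lattice of the torus is the lattice of that cone.

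(2) For each $l$, the generators of the $l$th ideal define sections of the line bundles $\cO_X(1)\otimes L_j|_{y_l}(-E_l)$ on $\mathcal{X}$ with no common zero. After multiplication by $\vartheta$, the first Chern classes of these bundles all equal $H_l$, since the $L_j$ agree over the small diagonal. On $X_x$, the sections that do not attain the minimum in (\ref{min}) at $x$ vanish identically. If the minimum is attained at most $c_l$ times, it follows that $\vartheta H_l^{c_l}=0$ on $X_x$.

Suppose that it is attained at least $c_l+1$ times for every $l$. Then $x$ satisfies $\sum c_l$ linear equations with generic constant terms, so its cone has dimension at least $\sum c_l$. If $v$ is the valence of the root, this dimension is at most
$$\ell-v+|\II|-1=\sum_lc_l+\kappa-v.$$
Thus $v\le\kappa$. If $v<\kappa$, then $\gamma$ vanishes on $X_x$, because it is pulled back from $\Si^v$. If $v=\kappa$, all the inequalities are equalities, and $x$ is a solution. Conversely, every solution is a vertex of the subdivision, since it is determined by its equations.

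(3) If $x=(\cT,\tau)$ is a solution, a general fiber of $X_x\lra\Si^\kappa$ compactifies a torus of dimension $\sum c_l$. The sections attaining the minima map this fiber to $\prod_l\PP^{c_l}$. On the torus, this map is given by monomials whose exponents are the coefficients of the linear system of $x$. Its degree is therefore $\mathrm{mult}(\cT,\tau)$. By Lemma~\ref{weight_lmm}, $X_x$ contributes $w(\cT)\,\mathrm{mult}(\cT,\tau)$, and the theorem follows.

\subsection{An Example}

The sum (\ref{main_eq}) quickly becomes large, and we have not compared it numerically with the tables in \cite{Z2,Z3}. The following small case shows how the signs in (\ref{weight}) remove the contributions of the degenerate maps.

Take $n=1$, $g=d=2$, and three fixed marked points with $c_l=1$. The symplectic invariant is $2^g=4$; see \cite{L}. Here $\ell=7$ and $\kappa=6$, so a tree has one edge, which carries two legs. The length of this edge enters (\ref{min}) only if these legs are some $y_l$ and some $z_{j,a}$. The weight is then the coefficient of $\eta_1\eta_2\eta_3$ in $(\eta_1+\eta_2+\eta_3)^2$ times $\eta_1-\eta_2-\eta_3$ if $j=0$, or times $\eta_1+\eta_2-\eta_3$ if $j=1$. It is thus $-2$ or $2$, respectively.

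For a given $l$, the other two constraints determine $\tau$. By the tropical Cramer rule, the minimum of $\tau_{ij}+p_{l,ij}$ is then attained at the column matched with $l$ in the minimal matching of the $3\times3$ matrix $p$. If this column is $(0,0)$, there are two solutions, one for each $a$, and they have $j=0$. Otherwise there are two solutions with $j=1$. All the multiplicities are $1$, and exactly one $l$ is matched with $(0,0)$. Formula (\ref{main_eq}) gives
$$\frac{2}{(2!)^2}\,(-2+2+2)=1,$$
which counts the hyperelliptic map.

\section{Technical Issues}\label{tech_sec}

\subsection{Obstructions and Relations}

\begin{dfn}\label{rel_dfn}
A \underline{relation of length $r$} on $\Si$ consists of linearly independent rational functions $f_0=1,f_1,\ldots,f_r$ and linearly independent rational one-forms $\om_0,\ldots,\om_r$ such that $f_i\om_j$ is holomorphic whenever $i\le j$, and
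\begin{equation}\label{rel}
\sum_{j=0}^rf_j\om_j=0,\qquad \sum_{j=0}^r\om_j\,df_j=0.
\end{equation}
\end{dfn}

The second sum in (\ref{rel}) is a quadratic differential. A relation is determined by the holomorphic forms $f_i\om_j$, so the relations of a given length form a constructible family over the moduli space $\mathcal{M}_g$. Theorem~\ref{BN_thm} follows from the next two statements.

\begin{lmm}\label{Sard_lmm}
If a general curve of genus $g$ carries no relation of length at most $n$, the conclusion of Theorem~\ref{BN_thm} holds for $(g,n)$.
\end{lmm}

\begin{prp}\label{rel_prp}
If a general curve of genus $g$ carries a relation of length $r$, then $r\ge4$ and $g\ge9$.
\end{prp}

{\it Proof of Lemma~\ref{Sard_lmm}:} Form the varieties of Theorem~\ref{BN_thm} in a family over an \'etale chart of $\mathcal{M}_g$. If the conclusion fails, some component of the total space dominates the chart and has fibers of dimension greater than (\ref{exp_dim}). Choose a general point of this component, and put $L_j=L(-\sum_ha_{hj}x_h)$. Then $L_0\subset L_1\subset\ldots\subset L_n$.

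Let $\mathcal{A}$ be the sheaf of differential operators on $L$ of order at most one whose symbols vanish at the points $x_h$. These operators preserve each $L_j$. The first-order deformations of $(\Si,x,L)$ form the space $H^1(\mathcal{A})$. Those along which every $s_j$ extends as a section of $L_j$ form the kernel of the map
$$\ob\colon H^1(\mathcal{A})\lra\bigoplus_jH^1(L_j)$$
induced by $P\mapsto(Ps_j)_j$; see \cite[Chapter~XXI]{ACG}. Let $H'\subset H^1(\mathcal{A})$ be the $(g+k)$-dimensional space of deformations which fix $\Si$. The Zariski tangent space of the fiber has dimension $\dim\ker(\ob|_{H'})+\sum_jh^0(L_j)$. If $\ob|_{H'}$ were onto, this would equal (\ref{exp_dim}), so it is not onto.

By generic smoothness, $\ker\ob$ surjects onto $H^1(T\Si)$. Hence $\ob$ and $\ob|_{H'}$ have the same image, and $\ob$ is not onto. By Serre duality, there exist $\psi_j\in H^0(K_\Si\otimes L_j^{-1})$, not all zero, such that the homomorphism
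$$\mathcal{A}\lra K_\Si,\qquad P\lra\sum_j\psi_j\,Ps_j,$$
is zero. In a local trivialization of $L$, this says that $\sum\psi_js_j=0$ and $\sum\psi_j\,ds_j=0$.

If the $\psi_j$ are linearly dependent, write one of them as $\psi_j=\sum_{j'>j}e_{j'}\psi_{j'}$. Delete the index $j$ and replace each $s_{j'}$ by $s_{j'}+e_{j'}s_j$. The new sections are still independent, $s_{j'}$ still lies in $H^0(L_{j'})$, and the nonzero tensor $\sum s_j\otimes\psi_j$ is unchanged. After repeating this step and renumbering, we can assume that the $\psi_j$ are independent. Then $f_j=s_j/s_0$ and $\om_j=s_0\psi_j$ form a relation of length at most $n$ on a general curve, which is a contradiction.

\subsection{Relations of Length at Most Two}

In this subsection and the next, we prove Proposition~\ref{rel_prp}. Suppose that a general curve carries a relation of length $r$. Let $D_j$ be the smallest effective divisor bounding the poles of $f_0,\ldots,f_j$. The forms $\om_j,\ldots,\om_r$ are holomorphic and vanish on $D_j$. By (G1), for each fixed $j$,
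\begin{equation}\label{indep}
\hbox{the forms $f_i\om_{j'}$ with $i\le j\le j'$ are linearly independent.}
\end{equation}
Thus $g\ge(j+1)(r+1-j)$. If $r\ge4$, the case $j=2$ gives $g\ge9$. Lengths $0$ and $1$ are excluded by (\ref{rel}). It remains to rule out $r=2$ and $r=3$.

The rational map $f=(f_1,\ldots,f_r)$ from $\Si$ to $\C^r$ is birational onto its image. Otherwise it would factor through a cover of $\PP^1$, by (G2). The divisor $D_r$ would then be the pullback of a divisor of degree at least $r\ge2$ on $\PP^1$. Since $\om_r$ vanishes on $D_r$, this contradicts (G3).

Choose a family of relations over a smooth irreducible base $B_0$ which is generically finite and dominant over $\mathcal{M}_g$. After shrinking $B_0$ and passing to a finite cover, we can assume that the divisors $D_j$ are supported on disjoint sections, with constant multiplicities. The group $\Gamma$ of invertible substitutions $f_j\mapsto\sum_{i\le j}\gamma_{ji}f_i$ that fix $f_0$ acts on relations, with the contragredient action on the forms. We obtain a family $\mathcal{C}\lra B$ of curves $\Si_b$ with relations, where
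$$B=B_0\times\Gamma,\qquad \dim B=3g-3+\frac{r(r+3)}{2}.$$
Since $f_b$ is birational onto its image and its components are independent, the map taking $b$ to the curve $f_b(\Si_b)$ is generically finite. We shrink $B$ so that it is finite-to-one.

For $v\in T_bB$, choose local lifts $\tilde v$ of $v$ along $\Si_b$ and put
$$\theta(v)=\sum_{j=1}^r\om_j\,\tilde v(f_j).$$
By (\ref{rel}), this one-form does not depend on the lifts. It is holomorphic. Indeed, if $\tilde v$ is tangent to the sections supporting the poles, then $\tilde v(f_j)$ has poles bounded by $D_j$, and $\om_j$ vanishes on $D_j$.

Let $m\ge g$, and let $(b;q)=(b;q_1,\ldots,q_m)$ be a general point of the $m$-fold fiber product of $\mathcal{C}$ over $B$. Denote by $B(b;q)$ the component through this point of the fiber of the map
$$(b;q)\lra\big(f_b(q_1),\ldots,f_b(q_m)\big)\in\C^{rm}.$$
Its projection to $B$ has finite fibers, and
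\begin{equation}\label{dimB}
\dim B(b;q)\ge\dim B-(r-1)m.
\end{equation}

\begin{lmm}\label{sweep_lmm}
The curves parametrized by $B(b;q)$ sweep out a variety of dimension at most $r-1$ in $\C^r$. At a general point of a general one of these curves, its tangent space is annihilated by $(\om_1,\ldots,\om_r)$.
\end{lmm}

{\it Proof:} A tangent vector to $B(b;q)$ consists of a vector $v\in TB$ and lifts of $v$ at the points $q_i$ which annihilate $f$. Thus $\theta(v)$ vanishes at $m\ge g$ general points, and so $\theta(v)=0$. Together with (\ref{rel}), this shows that $(\om_1,\ldots,\om_r)$ annihilates the image of the differential of $f$ on the total space of the family over $B(b;q)$.

If $r=2$ and $m=g$, then $\dim B(b;q)\ge2g+2$ by (\ref{dimB}). By Lemma~\ref{sweep_lmm}, all of these curves have the same image, which is a contradiction.

\subsection{Relations of Length Three}

We now assume that $r=3$, so that $\dim B=3g+6$. The argument has four steps.

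(1) {\it The curves move on surfaces.} For $m=g$ and $m=g+1$, the variety $B(b;q)$ has dimension at least $g+4$. By Lemma~\ref{sweep_lmm}, its curves sweep out an irreducible surface $Q(b;q)$. Forgetting one of $g+1$ points maps $B(b;q)$ into the corresponding variety for the remaining $g$ points, so the two surfaces coincide. Hence for $m=g$ the surface does not change when one of the points is replaced by another general point. It thus depends only on $b$, and we denote it by $Q_b$. Let $\Phi_b$ be an irreducible equation of $Q_b$. Then $b\mapsto[\Phi_b]$ is a rational map from $B$ to a projective space of polynomials, and it is constant along $B(b;q)$.

Fix a general $b$, and put $Q=Q_b$ and $\Phi=\Phi_b$. Let $B_Q$ be the component through $b$ of the fiber of this rational map, and let $\varrho$ be the dimension of its image. Each positive-dimensional component through $b$ of a subvariety of $B_Q$ is cut properly by the condition of passing through a general point of $f_b(\Si_b)$. Otherwise all of its members would have the same image. Imposing $g$ such conditions in succession leaves a set containing the projection of $B(b;q)$, which has dimension at least $g+6$. Thus,
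\begin{equation}\label{leaf}
\dim B_Q=3g+6-\varrho\ge2g+6,\qquad\hbox{and so}\qquad\varrho\le g.
\end{equation}

(2) {\it A linear system on $Q$.} The tangent space to the image at $[\Phi]$ is a $\varrho$-dimensional space $\Lambda$ of polynomials of degree at most $\deg\Phi$, taken modulo $\Phi$. We view it as a space of functions on $Q$. Consider a general member of $B_Q$, and denote it by $(\Si,f,\om)$. By Lemma~\ref{sweep_lmm}, $\om_j=(\partial_j\Phi)(f)\,\om^*$ for $j=1,2,3$ and some nonzero rational one-form $\om^*$. Differentiating the identity $\Phi_{b'}(f_{b'})=0$ in the direction $v$ gives
$$\theta(v)=-(v\Phi)(f)\,\om^*.$$
The image of $\theta$ is therefore $f^*\Lambda\cdot\om^*$. The vectors tangent to $\Gamma$ show that this image contains the six forms $f_i\om_j$ with $i\le1\le j$. By (\ref{indep}), $\varrho\ge6$.

Choose a smooth projective model $\wt Q$ of $Q$ on which $\Lambda$ defines a base-point-free subsystem of some $|P|$. Write $K$ for the canonical class of $\wt Q$. The map $f$ lifts to $\wt Q$. The class $C$ of its image is nef, since the curve moves. As $f^*\Lambda\cdot\om^*$ consists of holomorphic forms,
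\begin{equation}\label{sub}
K_\Si-f^*P\ \hbox{ is effective},\qquad P\cdot C\le2g-2,\qquad h^0(P)\ge\varrho.
\end{equation}
Let $\mathcal{N}$ be the normal sheaf of $f\colon\Si\lra\wt Q$ modulo torsion. It is a line bundle of degree at most $2g-2-K\cdot C$. At a general point of $B_Q$, a tangent vector whose image in $H^0(\mathcal{N})$ is zero does not move the image curve, and so is zero; compare \cite{AC}. Thus $h^0(\mathcal{N})\ge\dim B_Q>g$, and $\mathcal{N}$ is nonspecial. By Riemann--Roch and (\ref{leaf}),
\begin{equation}\label{antican}
-K\cdot C\ge2g+7-\varrho\ge g+7.
\end{equation}

(3) {\it Contracting to a minimal surface.} Put $\varepsilon=1$ if $\varrho\le8$, and $\varepsilon=\frac12$ if $\varrho\ge9$. In either case, (\ref{sub}) and (\ref{antican}) give $(K+\varepsilon P)\cdot C<0$. Since $P$ is nef, the Cone Theorem provides a $K$-negative extremal ray on which $K+\varepsilon P$ is negative; see \cite[Theorems~1.24 and~1.28]{KoM}. Suppose that it is spanned by a $(-1)$-curve $E$. Then $\varepsilon P\cdot E<1$, and $K+\varepsilon P$ is the pullback of its pushforward under the contraction of $E$, plus a positive multiple of $E$. The pushforwards of $P$ and $C$ are thus nef and satisfy the same inequality. Repeating this step, we reach one of the following two cases.

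(a) There is a morphism from $\wt Q$ to a smooth curve whose general fiber $R$ is a $\PP^1$ with $\varepsilon P\cdot R<2$.

(b) There is a birational morphism $\wt Q\lra\PP^2$ such that
$$K=-3H+\sum_iE_i,\qquad P=aH-\sum_im_iE_i,\qquad\varepsilon a<3,\qquad0\le\varepsilon m_i<1.$$
Here $H$ is the class of a line, and the $E_i$ are the total transforms of the exceptional curves.

(4) {\it The contradiction.} In Case (a), $\Si$ does not map into a fiber, since $g>0$. If the base had positive genus, it would be isomorphic to $\Si$ by (G2). Then $B_Q$ would lie in a fiber of $B\lra\mathcal{M}_g$. These fibers have dimension $9$, contrary to (\ref{leaf}). Thus the base is $\PP^1$. The direct image of $P$ is a vector bundle of rank $P\cdot R+1$ on it. This rank is at most $2$ if $\varepsilon=1$ and at most $4$ if $\varepsilon=\frac12$, while $h^0(P)$ is at least $6$ and $9$, respectively. So the bundle has a summand of degree at least two, and $P-2R$ is effective. Since $f(\Si)$ moves, (\ref{sub}) shows that $K_\Si-2f^*R$ is effective. This contradicts (G3).

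In Case (b), suppose first that all the $m_i$ are zero. Then $a\ge2$, because $h^0(P)\ge6$. Hence $K_\Si-2f^*H$ is effective, which contradicts (G3). Otherwise $\varepsilon=\frac12$, $a\le5$, and all $m_i\le1$. If $a\le4$, the images in $\PP^2$ of the curves in $|P|$ pass through one of the blown-up points. The lines through this point define a fibration with $P\cdot R\le3$, and we are back in Case (a). If $a=5$, then
$$P-2H=-K+\sum_i(1-m_i)E_i.$$
By (\ref{antican}), $f^*(-K)$ has degree at least $g$ and is therefore effective. Thus $K_\Si-2f^*H$ is again effective, which contradicts (G3). This completes the proofs of Proposition~\ref{rel_prp} and Theorem~\ref{BN_thm}.

\end{document}
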